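\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\newenvironment{enumeratei}{\begin{enumerate}[\upshape (i)]}{\end{enumerate}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand\phi{\varphi}
\newcommand\alg[1]{\mathbf{#1}}
\newcommand\var[1]{\mathcal{#1}}
\newcommand\set[1]{\{#1\}}

\begin{document}

\title[Tolerances as images of congruences: a short proof]
{A short proof of the Cz\'edli--Kiss theorem on tolerances as images of congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cz\'edli and Kiss found a Maltsev-like condition that holds in a variety exactly when each of its tolerances is a homomorphic image of one of its congruences. We give a short, self-contained proof of their theorem. The required congruence is obtained in one step, as the kernel of a projection. We also show, without the compactness theorem, that no condition on terms of bounded arity can replace theirs.
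\end{abstract}

\maketitle

\section{Introduction}
A \emph{tolerance} of an algebra $\alg A$ is a reflexive and symmetric subuniverse of~$\alg A^2$. If $\vartheta$ is a congruence of $\alg B$ and $\phi\colon\alg B\to\alg A$ is a surjective homomorphism, then $\phi(\vartheta)=\set{(\phi(c),\phi(d)):(c,d)\in\vartheta}$ is a tolerance of~$\alg A$. When $\alg B$ belongs to a variety~$\var V$, we call this tolerance a \emph{congruence image in}~$\var V$. Following G.~Cz\'edli and E.\,W.~Kiss~\cite{CK}, we say that $\var V$ satisfies \emph{TImC} if all tolerances of its members are congruence images in~$\var V$.

This property was established for the variety of lattices by G.~Cz\'edli and G.~Gr\"atzer~\cite{CG}, and for varieties defined by linear identities by I.~Chajda, G.~Cz\'edli, R.~Hala\v s and P.~Lipparini~\cite{CCHL}. In both papers $\alg B$ is a subalgebra of a product of $\alg A$ and an auxiliary algebra, $\phi$ is the projection to~$\alg A$, and $\vartheta$ is the kernel of the other projection. The auxiliary algebra consists of subsets of~$A$, and it lies in $\var V$ for reasons special to these varieties. P.~Lipparini~\cite{Lip} applied the same pattern to weakly representable tolerances, with a power of $\alg A$ as the auxiliary algebra.

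The varieties with TImC were characterized in~\cite{CK} by another method, and we know of no later proof of this result. There, a tolerance is first lifted to a tolerance of a free algebra, which is then lifted to a congruence of a second free algebra. One lifting uses a description of generated tolerances, and the other a description of generated congruences.

Our aim is to show that the pattern of \cite{CG,CCHL,Lip} proves the general theorem, once the auxiliary algebra is chosen to be \emph{the free algebra on the set of related pairs}. With this choice, the definition of $\vartheta$ is already the premise of the Cz\'edli--Kiss condition. The intermediate tolerance and both descriptions thus drop out of the proof of sufficiency. For necessity, the easier direction, we keep the idea of~\cite{CK}. We also shorten the proof that finitely many first-order conditions do not suffice, and in the last section we apply the construction to individual tolerances.

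\section{Stating the characterization}
Let $n\in\mathbb N=\set{1,2,\dots}$. For $n$-tuples $\vec a$ and $\vec b$, we abbreviate the argument list $a_0,b_0,\dots,a_{n-1},b_{n-1}$ by $\vec a,\vec b$. Terms may have fictitious variables. Condition $M(n)$ of~\cite{CK} requires the following of a variety~$\var V$: whenever $f$ and $g$ are $2n$-ary terms and $\var V$ satisfies
\begin{equation}\label{prem}
f(\vec x,\vec x)\approx g(\vec x,\vec x),
\end{equation}
there is a $4n$-ary term $h$ for which $\var V$ satisfies
\begin{equation}\label{concl}
f(\vec x,\vec y)\approx h(\vec x,\vec y;\,\vec x,\vec y)
\quad\text{and}\quad
g(\vec x,\vec y)\approx h(\vec y,\vec x;\,\vec x,\vec y).
\end{equation}

\begin{theorem}[{\cite[Theorem 2.1]{CK}}]\label{main}
A variety satisfies TImC if and only if it satisfies $M(n)$ for every $n\in\mathbb N$.
\end{theorem}

The companion result concerns the \emph{clone algebra} of a variety, see W.~Taylor~\cite{Tay}. This is the many-sorted algebra whose $k$-th sort is the set of $k$-ary terms modulo the identities of the variety. Its operations are the substitutions, and its constants are the projections.

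\begin{theorem}[{\cite[Theorem 2.2]{CK}}]\label{second}\
\begin{enumeratei}
\item For every $n\in\mathbb N$, condition $M(n)$ follows from $M(n+1)$.
\item For every $n\in\mathbb N$, some variety satisfies $M(n)$ but not $M(n+1)$.
\item No finite set of first-order sentences in the language of clone algebras is equivalent to TImC.
\end{enumeratei}
\end{theorem}

\section{Proving the theorems}
Besides the existence of free algebras, we use only the standard fact that two terms agree at distinct free generators of a $\var V$-free algebra if and only if they form an identity of~$\var V$. Theorem~\ref{main} is obvious for a trivial variety, so we leave that case aside.

\begin{proof}[Proof of Theorem~\ref{main}]
Assume that $\var V$ satisfies every $M(n)$, and let $\tau$ be a tolerance of $\alg A\in\var V$. Take the $\var V$-free algebra $\alg F$ with one free generator $z_e$ for each pair $e\in\tau$. Let $\alg B\in\var V$ be the subalgebra of $\alg A\times\alg F$ generated by the elements
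\begin{equation}\label{gens}
(a,z_e)\quad\text{and}\quad(b,z_e),\qquad\text{where } e=(a,b)\in\tau.
\end{equation}
Let $\phi\colon\alg B\to\alg A$ be the first projection, and let $\vartheta$ be the kernel of the second. The generators \eqref{gens} show that $\tau\subseteq\phi(\vartheta)$; in particular, $\phi$ is surjective.

Now take two $\vartheta$-related elements of~$\alg B$. Both are obtained from the generators belonging to finitely many distinct pairs $e_i=(a_i,b_i)\in\tau$, $i<n$. Hence they are
\[
\bigl(f(\vec a,\vec b),\,f(\vec z,\vec z)\bigr)
\quad\text{and}\quad
\bigl(g(\vec a,\vec b),\,g(\vec z,\vec z)\bigr)
\]
for some $2n$-ary terms $f$ and $g$, where $\vec z=(z_{e_0},\dots,z_{e_{n-1}})$. The equality of their second components says that $\var V$ satisfies~\eqref{prem}. The term $h$ supplied by $M(n)$ preserves the reflexive and symmetric relation~$\tau$, so
\begin{equation}\label{key}
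f(\vec a,\vec b)=h(\vec a,\vec b;\,\vec a,\vec b)
\mathrel{\tau}
h(\vec b,\vec a;\,\vec a,\vec b)=g(\vec a,\vec b).
\end{equation}
Thus $\phi(\vartheta)=\tau$, and TImC holds.

Conversely, assume that $\var V$ satisfies TImC and~\eqref{prem}. Let $\alg A$ be the $\var V$-free algebra on the $2n$ generators $x_i,y_i$, and let $\tau$ be the subuniverse of $\alg A^2$ generated by the pairs $(x_i,y_i)$, $(y_i,x_i)$, $(x_i,x_i)$, $(y_i,y_i)$, $i<n$. That is,
\[
\tau=\bigl\{\bigl(h(\vec x,\vec y;\,\vec x,\vec y),\ h(\vec y,\vec x;\,\vec x,\vec y)\bigr): h\text{ is a $4n$-ary term}\bigr\}.
\]
The generating set is symmetric, and its pairs of the last two kinds generate the diagonal, so $\tau$ is a tolerance. Write $\tau=\phi(\vartheta)$ with $\vartheta$ a congruence of a member of~$\var V$, and choose preimages $(c_i,d_i)\in\vartheta$ of the pairs $(x_i,y_i)$. Then
\begin{equation}\label{lift}
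f(\vec c,\vec d)\mathrel{\vartheta}f(\vec c,\vec c)=g(\vec c,\vec c)\mathrel{\vartheta}g(\vec c,\vec d).
\end{equation}
Since $\vartheta$ is transitive, applying $\phi$ gives $\bigl(f(\vec x,\vec y),g(\vec x,\vec y)\bigr)\in\tau$. As $\alg A$ is free, this means that $\var V$ satisfies \eqref{concl} for some~$h$.
\end{proof}

In the next proof, part (i) is handled as in~\cite{CK}, and the algebra in part~(ii) is a variant of the one used there. The new point is to compare this algebra with pointed sets, which yields part~(iii) without a compactness argument.

\begin{proof}[Proof of Theorem~\ref{second}]
For part (i), add fictitious variables $x_n,y_n$ to $f$ and~$g$, apply $M(n+1)$, and substitute $x_0$ for both new variables in~\eqref{concl}.

Next, let $\var P$ be the variety of pointed sets, whose only terms are the variables and a constant~$0$. If \eqref{prem} holds in~$\var P$, then either $f=g=0$, or $f,g\in\set{x_i,y_i}$ for a single~$i$. In the first case $h=0$ satisfies~\eqref{concl}, and in the second a suitable variable does. So $\var P$ satisfies every $M(n)$, and hence TImC.

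For part (ii), let $\var V_n$ be generated by the algebra $(\set{0,1,\dots,2n+1};\,f_1,f_2,0)$, where the $(2n+2)$-ary operation $f_k$ has value $k$ if its arguments are pairwise distinct, and value $0$ otherwise. Every term in at most $2n$ variables is equivalent to a variable or to~$0$. This follows by induction, since among $2n+2$ arguments taken from these at most $2n+1$ terms, two coincide. The variables and $0$ are pairwise inequivalent, so
\begin{equation}\label{agree}
\text{the clone algebras of $\var V_n$ and $\var P$ agree in all arities up to $2n$,}
\end{equation}
and the argument given for $\var P$ proves $M(n)$ in~$\var V_n$. On the other hand, $f_1$ and $f_2$ satisfy the premise of $M(n+1)$. A corresponding term $h$ would take both values $1$ and $2$ on the generating algebra, which only a variable does. Then $f_1$ would be a projection, although it omits the value~$2$. Thus $M(n+1)$ fails in~$\var V_n$.

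For part (iii), a finite set of sentences involves only sorts of arity at most $2n$, for some~$n$. By \eqref{agree}, it cannot distinguish $\var P$, which satisfies TImC, from $\var V_n$, which does not.
\end{proof}

The last paragraph applies to any property of the part of the clone algebra below a fixed arity, whether or not that property is first-order.

\section{Applications}
The algebra generated by \eqref{gens} is defined in every variety, and it serves as a test for a single tolerance.

\begin{corollary}\label{local}
For a tolerance $\tau$ of an algebra $\alg A$ in a variety $\var V$, the following are equivalent.
\begin{enumeratei}
\item $\tau$ is a congruence image in $\var V$.
\item $\bigl(f(\vec a,\vec b),g(\vec a,\vec b)\bigr)\in\tau$ whenever $n\in\mathbb N$, the $2n$-ary terms $f,g$ satisfy \eqref{prem} in~$\var V$, and $(a_i,b_i)\in\tau$ for all $i<n$.
\item $\tau=\phi(\vartheta)$, where $\phi$ is the first projection and $\vartheta$ is the kernel of the second projection of the algebra generated by~\eqref{gens}.
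\end{enumeratei}
In particular, the tolerances of $\alg A$ that are congruence images in $\var V$ are closed under arbitrary intersections.
\end{corollary}

\begin{proof}
To get (ii) from (i), apply \eqref{lift} to preimages $(c_i,d_i)$ of the pairs $(a_i,b_i)$. The first half of the proof of Theorem~\ref{main}, with (ii) in place of~\eqref{key}, gives~(iii). Clearly, (iii) implies~(i), and (ii) is preserved by intersections.
\end{proof}

P.~Lipparini~\cite{Lip} observed that a tolerance of $\alg A$ is a congruence image in the variety generated by $\alg A$ if and only if it is the image of a congruence of a subalgebra of some power of~$\alg A$. For finite algebras, the exponent can be bounded.

\begin{corollary}
Let $\tau$ be a tolerance of a finite algebra $\alg A$, and let $\var V$ be the variety generated by~$\alg A$. If $\tau$ is a congruence image in~$\var V$, then it is the image of a congruence of a subalgebra of $\alg A^{m}$, where $m=1+|A|^{|\tau|}$.
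\end{corollary}

\begin{proof}
The free algebra $\alg F$ is isomorphic to the algebra of $|\tau|$-ary term operations of~$\alg A$, which embeds in $\alg A^{m-1}$. Apply Corollary~\ref{local}(iii).
\end{proof}

\end{document}
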